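\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the mesoscopic central limit theorem for general $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof that the linear statistics of a one-cut, off-critical $\beta$-ensemble are asymptotically Gaussian, in the sense of moments, at every scale $N^{-\alpha}$, $\alpha\in(0;1)$, in the bulk. It applies to potentials $V\in C^4(\R)$ and to compactly supported test functions $f\in C^2(\R)$. No rigidity estimate or local law is taken as input. A single loop equation gives both the a priori bounds, through its imaginary part, and the limiting moments.
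\end{abstract}

\section{Introduction}

\noindent Given $\beta>0$ and a confining potential $V$, the $\beta$-ensemble is the law of $N$ real particles whose density is a multiple of
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\, e^{-N\sum_i V(\lambda_i)} .
\]
It describes the spectrum of an invariant random matrix when $\beta\in\{1,2,4\}$. For other values of $\beta$, one of the main tools is the family of identities obtained by integration by parts, known as loop equations.

\noindent Johansson \cite{J} used these identities to show that macroscopic linear statistics have Gaussian fluctuations of order one, and his result was extended in \cite{BG,Sh,BLS}. We are concerned with the mesoscopic statistics $\sum_i f(N^\alpha(\lambda_i-E))$, where $0<\alpha<1$ and $E$ lies in the bulk. The quadratic potential was treated for small $\alpha$ in \cite{BEYY}. Bekerman and Lodhia \cite{BL} then obtained the central limit theorem for every $\alpha$, with $V\in C^6$ and $f\in C^5$. See \cite{L} for the circular ensemble and \cite{HK} for Wigner matrices.

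\noindent The proofs we know of for general potentials rest on a substantial concentration theorem at small scales. In \cite{BL} this is the rigidity theorem of Bourgade, Erd\H{o}s and Yau \cite{BEY}. Peilen \cite{P} replaces it by local energy bounds, proved by screening and an induction on scales. Bourgade, Mody and Pain \cite{BMP} derive an optimal local law from the loop equations when $V$ is analytic. They use large deviation bounds for the extreme particles, a complex analytic estimate of the term coming from $V$, and a stability lemma for a quadratic equation. Their method is carried further in \cite{DLP}, where $\beta\to0$, and in \cite{BH,BSZ} for the limiting point processes. It is the closest to ours.

\noindent We show that for the theorem of \cite{BL} this stage can be reduced to a few lines. The only other probabilistic estimate needed is the elementary global bound on the logarithmic energy, which we also prove. The rest of this section fixes the setting and states the result, and Section 2 contains the whole proof.

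\subsection{Definitions and Background}

\noindent We write $\EE$ for the expectation under
\[
\mathbb{P}_V^N(d\lambda)=\frac1{Z_V^N}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\, e^{-N\sum_i V(\lambda_i)}\,d\lambda_1\cdots d\lambda_N .
\]
The following is a basic fact of potential theory, see \cite[Chapter I]{ST}.

\begin{thm}\label{equilibrium}
Let $V$ be continuous, with $\liminf_{|x|\to\infty}V(x)/(\beta\log|x|)>1$. The functional $\int V d\mu-\frac\beta2\iint\log|x-y|\,d\mu(x)d\mu(y)$ has a unique minimizer $\mu_V$ among probability measures. Its support is compact, and for some constant $c_V$ the function
\[
\zeta(x)=V(x)-\beta\int\log|x-y|\,d\mu_V(y)-c_V
\]
is nonnegative almost everywhere on $\R$ and zero almost everywhere on the support.
\end{thm}

\subsection{Results}

\begin{hyp}\label{hypo}
We make the same assumptions as \cite{BL}.
\begin{itemize}
\item $V$ satisfies the conditions of Theorem \ref{equilibrium}.
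\item (One cut.) $\mu_V$ has support $[a;b]$ and density $\rho(x)=S(x)\sqrt{(b-x)(x-a)}$, with $S$ continuous and positive on $[a;b]$.
\item (Off-criticality.) $\zeta>0$ outside $[a;b]$.
\end{itemize}
\end{hyp}

\begin{rem}\label{zeta}
As $\rho$ is bounded, $\zeta$ is continuous. Hence it vanishes on $[a;b]$, and it is bounded below by a positive constant outside any neighbourhood of $[a;b]$. Moreover $\zeta(x)\ge c\log|x|$ for some $c>0$ and all large $|x|$.
\end{rem}

\begin{thm}\label{main}
Let $V\in C^4(\R)$ satisfy Hypothesis \ref{hypo}, let $E\in(a;b)$, and let $f\in C^2(\R)$ be real and compactly supported. Let $\eta=\eta_N>0$ satisfy $N\eta\to\infty$ and $\eta(\log N)^2\to0$. Then all the moments of
\[
Y_N=\sum_{i=1}^N f\Big(\frac{\lambda_i-E}{\eta}\Big)-N\int f\Big(\frac{x-E}{\eta}\Big)d\mu_V(x)
\]
converge to those of $\mathcal N(0,\sigma_f^2)$, where
\[
\sigma_f^2=\frac1{2\beta\pi^2}\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dx\,dy .
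\]
In particular $Y_N$ converges in distribution to $\mathcal N(0,\sigma_f^2)$.
\end{thm}

\noindent The choice $\eta=N^{-\alpha}$ gives the main theorem of \cite{BL}, with less regularity on both $V$ and $f$.

\noindent Two observations make the proof short. The first is to write the loop equation for the function $1/(S(x)(x-z))$ rather than $1/(x-z)$. Its linear part is then an explicit multiple of the centered Stieltjes transform $G$, and the potential survives only in a remainder that the energy bound controls. The second is to test this equation against $G^{p-1}\overline G{}^{\,p}$ and take imaginary parts. The quadratic term, which is the usual obstacle, then has a favourable sign, and we read off a bound on $\EE|G|^{2p}$ with no bootstrap and no stability analysis.

\noindent The other ingredients are known. Bounding high moments of $G$ by loop equations is the idea of \cite{BMP}, inspired by \cite{LS}, and the positivity of Stieltjes transforms is a standard tool in local laws. Our function is what the inversion formula of \cite[Lemma 3.2]{BFG} gives for a Cauchy kernel. The energy bound and its use through the Fourier transform follow \cite{MMS,BFG,BLS}. The recursion on moments is in the spirit of \cite{BL}, and we pass from Stieltjes transforms to $f$ by the Helffer--Sj\"ostrand formula, as in \cite{HK}.

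\section{Proof of Theorem \ref{main}}

After an affine change of variables we may assume that $[a;b]=[-1;1]$. We write $\mu=\mu_V$, we denote the integral of $h$ against a measure $\nu$ by $\nu(h)$, and we set
\[
L_N=\frac1N\sum_i\delta_{\lambda_i},\qquad M_N=N(L_N-\mu),\qquad m(z)=\int\frac{d\mu(x)}{x-z}.
\]
To zoom in at $E$, let
\[
n=N\eta,\qquad t_i=\frac{\lambda_i-E}\eta,\qquad \nu_N=\frac1n\sum_i\delta_{t_i},\qquad r_\omega(t)=\frac1{t-\omega}.
\]
For $\omega\in\C\setminus\R$ we always write $z=E+\eta\omega$ and $v=|\Im\omega|$. The linear statistic associated with $r_\omega$ is
\begin{equation}\label{defG}
G(\omega)=\eta\,M_N\Big(\frac1{\cdot-z}\Big)=n\big(\nu_N(r_\omega)-m(z)\big),
\end{equation}
and $G(\bar\omega)=\overline{G(\omega)}$.

\noindent Fix an arbitrary $B>0$, and let $D=\{\omega\notin\R:|\omega|<B\}$ and $D_+=D\cap\{\Im\omega>0\}$. Then $z\to E$ uniformly on $D$. Constants $C,c>0$ may depend on $V,\beta,E,f,B$ and on the order of the moment considered, but never on $N$ or on $\omega\in D$. Throughout, $N$ is large enough, independently of $\omega\in D$.

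\subsection{Loop Equations}

\noindent Differentiating the relation $\zeta=0$ gives
\begin{equation}\label{EL}
V'(x)=\beta\ \pv\int\frac{\rho(y)}{x-y}\,dy\qquad\text{for almost every }x\in(-1;1).
\end{equation}
For a complex valued $h\in C^1(\R)$, define
\begin{align*}
\Xi h(x)&=\beta\int\frac{h(x)-h(y)}{x-y}\,d\mu(y)-V'(x)h(x),\\
Q(h)&=\iint\frac{h(x)-h(y)}{x-y}\,dM_N(x)\,dM_N(y).
\end{align*}

\begin{prop}\label{loop}
Let $h\in C^1(\R)$ have compact support, and let $\Phi\in C^1(\R^N)$ be bounded with bounded gradient. Then
\[
\EE\big[F(h)\,\Phi\big]=-\EE\Big[\frac1N\sum_ih(\lambda_i)\,\partial_i\Phi\Big],
\]
where $F(h)=M_N(\Xi h)+\big(1-\frac\beta2\big)L_N(h')+\frac\beta{2N}Q(h)$.
\end{prop}

\begin{proof}
The density $p_N$ of $\mathbb P_V^N$ is absolutely continuous in each variable, so $\sum_i\int\partial_i\big(h(\lambda_i)\Phi\,p_N\big)d\lambda=0$. This is the stated identity with
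\[
F(h)=\Big(1-\frac\beta2\Big)L_N(h')+\frac{\beta N}2\iint\frac{h(x)-h(y)}{x-y}\,dL_N(x)dL_N(y)-NL_N(V'h).
\]
Substitute $L_N=\mu+M_N/N$ in the last two terms. The part which does not involve $M_N$ vanishes, as one sees by integrating \eqref{EL} against $h\,d\mu$ and symmetrizing.
\end{proof}

\noindent Let $\sigma(x)=\sqrt{1-x^2}$, and let $s(z)=\sqrt{z^2-1}$ be the branch holomorphic off $[-1;1]$ with $s(z)\sim z$ at infinity. For real $x$, $s(x)$ and $m(x)$ denote limits from the upper half-plane, so that $s=i\sigma$ on $[-1;1]$. We use the elementary integrals
\begin{equation}\label{integrals}
\int_{-1}^1\frac{\sigma(y)}{y-z}\,dy=\pi\big(s(z)-z\big),\qquad \int_{-1}^1\frac{dy}{(y-z)\sigma(y)}=-\frac\pi{s(z)} .
\end{equation}
The next formula is classical. We recall its proof because we need it on the whole line.

\begin{lem}\label{S}
The function $S$ extends to an element of $C^2(\R)$ such that
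\[
V'(x)+\beta m(x)=\beta\pi S(x)s(x)\qquad\text{for all }x\in\R .
\]
\end{lem}

\begin{proof}
For $\Im z>0$, let $\phi(y)=1/((y-z)\sigma(y))$ on $(-1;1)$. For $|t|<1$, the real part of the second integral in \eqref{integrals} vanishes as its argument tends to $t$, so partial fractions give
\[
\pv\int_{-1}^1\frac{\phi(y)}{y-t}\,dy=\frac{\pi}{(t-z)s(z)} .
\]
Integrate \eqref{EL} against $\phi$. Since $\rho\in L^3$ and $\phi\in L^{3/2}$, the antisymmetry of the Hilbert transform yields $\int_{-1}^1V'\phi=\beta\pi m(z)/s(z)$. Together with \eqref{integrals}, this gives for every real $x$
\[
V'(x)+\beta m(z)=\frac{s(z)}\pi\int_{-1}^1\frac{V'(y)-V'(x)}{y-z}\,\frac{dy}{\sigma(y)} .
\]
Letting $z=x+i\varepsilon\to x$, we obtain the claimed identity with the function
\[
\frac1{\beta\pi^2}\int_{-1}^1\frac{V'(y)-V'(x)}{y-x}\,\frac{dy}{\sigma(y)}
\]
in place of $S(x)$. This function is $C^2$ because $V$ is $C^4$. It agrees with $S$ on $[-1;1]$ because $\Im m=\pi\rho$ there.
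\end{proof}

\noindent We now choose $h$. Fix a smooth function $\chi$, equal to $1$ near $[-1;1]$ and compactly supported in $\{S>0\}$, and let $w=\chi/S\in C^2(\R)$. For $\omega\in D_+$, write $z=u+i\eta v$ and set
\begin{equation}\label{defh}
h(x)=\frac{w(x)}{\kappa\,(x-z)},\qquad \kappa=w(u)+i\eta v\,w'(u),\qquad A=\frac{\pi s(z)}\kappa .
\end{equation}
Uniformly on $D_+$ we have $\kappa\to1/S(E)$ and $s(z)\to i\sigma(E)$. Also $\Im m(z)/\pi$ is the Poisson integral of the continuous function $\rho$. Thus, uniformly on $D_+$,
\begin{equation}\label{limits}
A\to i\pi\rho(E),\qquad \Im m(z)\to\pi\rho(E).
\end{equation}

\begin{lem}\label{field}
The function $h$ of \eqref{defh} satisfies
\[
\Xi h(x)=-\frac{\beta A}{x-z}-\frac{\beta\pi}\kappa+\varphi(x),\qquad h(x)=\frac1{x-z}+k(x),
\]
where $|\varphi|\le C\zeta$, $|k|+|k'|\le C$ and $\|k\|_{H^2(\R)}\le C(\eta v)^{-1/2}$.
\end{lem}

\begin{proof}
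In the definition of $\Xi h$, replace the denominator $x-y$ by $x+i\varepsilon-y$, split the integral, and let $\varepsilon\downarrow0$. Since $\kappa h(y)\rho(y)=\sigma(y)/(y-z)$ on $[-1;1]$, Lemma \ref{S} and \eqref{integrals} give
\begin{align*}
\kappa\,\Xi h(x)&=-\kappa h(x)\big(V'(x)+\beta m(x)\big)+\beta\lim_{\varepsilon\downarrow0}\int_{-1}^1\frac{\sigma(y)\,dy}{(y-z)(y-x-i\varepsilon)}\\
&=-\beta\pi\,\frac{\chi(x)s(x)}{x-z}+\beta\pi\Big(\frac{s(x)-s(z)}{x-z}-1\Big).
\end{align*}
This is the first formula, with $\varphi(x)=\beta\pi(1-\chi(x))s(x)/(\kappa(x-z))$. This function is uniformly bounded and vanishes on a fixed neighbourhood of $[-1;1]$, so $|\varphi|\le C\zeta$ by Remark \ref{zeta}.

Next, let $P(x)=w(x)-w(u)-w'(u)(x-u)$. The choice of $\kappa$ gives
\[
\kappa\,k(x)=w'(u)+\frac{P(x)}{x-z},
\]
and Taylor's formula gives $|P^{(j)}(x)|\le C|x-z|^{2-j}$ for $j=0,1,2$. Hence $|k|+|k'|\le C$ and $|k''|\le C/|x-z|$ on the support of $w$. Outside this support, $k(x)=-1/(x-z)$ and $|x-z|\ge c(1+|x|)$. The bounds follow, because $\int|x-z|^{-2}dx=\pi/(\eta v)$.
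\end{proof}

\noindent The rest of the proof uses only the following form of the loop equation.

\begin{prop}\label{zoom}
Let $\omega\in D_+$, $q\ge0$ and $\omega_1,\dots,\omega_q\in D$. Put $\Pi=\prod_{j}G(\omega_j)$ and $\Pi_j=\prod_{l\ne j}G(\omega_l)$. Then
\begin{multline}\label{master}
\EE\Big[\Big(A+\frac{G(\omega)}{2n}\Big)G(\omega)\,\Pi\Big]\\
=-\EE\Big[\Big(\Big(\frac1\beta-\frac12\Big)\nu_N(r_\omega^2)+R\Big)\Pi\Big]-\frac1\beta\sum_{j=1}^q\EE\big[\Gamma_j\Pi_j\big],
\end{multline}
where the random variables $\Gamma_j$ and $R$ satisfy
\begin{gather}
\big|\Gamma_j-\nu_N(r_\omega r_{\omega_j}^2)\big|\le C\eta\,\nu_N(|r_{\omega_j}|^2),\label{Gamma}\\
|R|\le C\eta\Big(1+\sum_i\zeta(\lambda_i)+\frac{|Q(k)|}N\Big).\label{R}
\end{gather}
\end{prop}

\begin{proof}
The measure $M_N$ has total mass zero, and $Q\big(\frac1{\cdot-z}\big)=-M_N\big(\frac1{\cdot-z}\big)^2$. By Lemma \ref{field}, therefore,
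\[
-\frac\eta\beta F(h)=A\,G(\omega)+\frac{G(\omega)^2}{2n}+\Big(\frac1\beta-\frac12\Big)\nu_N(r_\omega^2)+R,
\]
with $R=-\frac\eta\beta\big(M_N(\varphi)+(1-\frac\beta2)L_N(k')+\frac\beta{2N}Q(k)\big)$. As $\mu(\zeta)=0$, the same lemma gives \eqref{R}. Moreover
\[
\frac\eta N\sum_ih(\lambda_i)\,\partial_iG(\omega_j)=-\frac1n\sum_i\big(r_\omega(t_i)+\eta k(\lambda_i)\big)r_{\omega_j}(t_i)^2=:-\Gamma_j,
\]
and \eqref{Gamma} holds because $|k|\le C$. Now apply Proposition \ref{loop} with $\Phi=\Pi$.
\end{proof}

\subsection{Control of the linear statistics}

\noindent Because of the factor $\eta$ in \eqref{R}, a global estimate is enough to control $R$. Let $\widehat M(\xi)=\int e^{i\xi x}dM_N(x)$ and $\varepsilon=N^{-2}$, and define the regularized energy
\[
\Lambda=\frac\beta{2N}\int_0^\infty e^{-\varepsilon\xi}\,|\widehat M(\xi)|^2\,\frac{d\xi}\xi+\sum_i\zeta(\lambda_i).
\]

\begin{lem}\label{energy}
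For every $p\ge1$ we have $\|\Lambda\|_{L^p}\le C\log N$. Moreover, $|Q(g)|\le CN(1+\Lambda)\|g\|_{H^2(\R)}$ for every $g\in H^2(\R)$.
\end{lem}

\begin{proof}
Let $\ell(x)=-\log|x|$. The density of $\mathbb P_V^N$ is proportional to $e^{-H}$, where
\[
H=\frac\beta2\iint_{x\ne y}\ell(x-y)\,dM_N(x)dM_N(y)+N\sum_i\zeta(\lambda_i).
\]
The mean of $H$ under $\mu^{\otimes N}$ is $-\frac{\beta N}2\iint\ell(x-y)\,d\mu\,d\mu=O(N)$. By Jensen's inequality,
\[
\int e^{-H}d\lambda\ge\|\rho\|_\infty^{-N}\int e^{-H}d\mu^{\otimes N}\ge e^{-CN}.
\]
To bound $H$ from below, we compare $\ell$ with
\[
\ell_\varepsilon(x)=-\frac12\log(x^2+\varepsilon^2)=2\log N+\int_0^\infty e^{-\varepsilon\xi}\,\frac{\cos(\xi x)-1}\xi\,d\xi ,
\]
which satisfies $\ell_\varepsilon\le\ell$ and $\int(\ell-\ell_\varepsilon)dx=\pi\varepsilon$. Expand $M_N=\sum_i\delta_{\lambda_i}-N\mu$ in the double integral and replace $\ell$ by $\ell_\varepsilon$. This decreases the particle--particle and $\mu$--$\mu$ terms, and it changes the cross term by at most $2\pi\|\rho\|_\infty N^2\varepsilon\le C$. Including the diagonal then adds $2N\log N$. Since $M_N$ has mass zero, we get $H\ge N\Lambda-CN\log N$. Consequently, by Remark \ref{zeta},
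\[
\EE\,e^{N\Lambda/2}\le e^{CN\log N}\int e^{-N\Lambda/2}d\lambda\le e^{CN\log N}\Big(\int e^{-N\zeta(x)/2}dx\Big)^N\le e^{C'N\log N}.
\]
Thus $\mathbb P_V^N(\Lambda>2C'\log N+t)\le e^{-Nt/2}$ for $t\ge0$, which proves the first claim.

For the second, write $g(x)=\int\hat g(\xi)e^{i\xi x}d\xi$. From the identity
\[
\frac{e^{i\xi x}-e^{i\xi y}}{x-y}=i\int_0^\xi e^{i\tau x}e^{i(\xi-\tau)y}\,d\tau
\]
and the Cauchy--Schwarz inequality, we obtain
\[
|Q(g)|\le\int_\R|\hat g(\xi)|\int_0^{|\xi|}|\widehat M(\tau)|^2\,d\tau\,d\xi .
\]
The inner integral is at most $CN\Lambda|\xi|$ when $|\xi|\le N^2$, and it is always at most $4N^2|\xi|$. We conclude with the bounds $\int|\xi\hat g|\le C\|g\|_{H^2}$ and $\int_{|\xi|>N^2}|\xi\hat g|\le CN^{-1}\|g\|_{H^2}$, which again follow from Cauchy--Schwarz.
\end{proof}

\noindent Combining \eqref{R} with Lemmas \ref{field} and \ref{energy}, we find that for every $p\ge1$, uniformly on $D_+$,
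\begin{equation}\label{Rsmall}
\|R\|_{L^p}\le \frac{C\sqrt\eta\,\log N}{\sqrt v}=\frac{o(1)}{\sqrt v}.
\end{equation}
The next proposition takes the place of rigidity.

\begin{prop}\label{local}
For every integer $p\ge1$ and all $\omega\in D$,
\[
\EE\,|vG(\omega)|^{2p}\le C\Big(1+\frac1{nv}\Big).
\]
In particular $\|G(\omega)\|_{L^{2p}}\le Cv^{-3/2}$.
\end{prop}

\begin{proof}
We may assume that $\omega\in D_+$. Write $G=G(\omega)$, $T=v|G|$ and
\[
W=1+\Im\nu_N(r_\omega)=1+v\,\nu_N(|r_\omega|^2)\ge1 .
\]
Apply \eqref{master} with $p-1$ of the $\omega_j$ equal to $\omega$ and $p$ of them equal to $\bar\omega$, so that $G\,\Pi=|G|^{2p}$. On the left side, \eqref{defG} and \eqref{limits} give the deterministic inequality
\[
\Im\Big(A+\frac G{2n}\Big)=\Im A-\frac12\Im m(z)+\frac12\Im\nu_N(r_\omega)\ge cW .
\]
On the right side, $|\nu_N(r_\omega^2)|\le W/v$, and $|\Gamma_j|\le CW/v^2$ by \eqref{Gamma}. Taking the imaginary part of \eqref{master} and multiplying by $v^{2p}$, we get
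\begin{equation}\label{key}
\EE\big[WT^{2p}\big]\le \EE\big[C_0W(T^{2p-1}+T^{2p-2})\big]+\EE\big[C_0\,|vR|\,T^{2p-1}\big]
\end{equation}
for some constant $C_0$.

Choose a constant $T_0$ such that $C_0(T^{2p-1}+T^{2p-2})\le\frac13T^{2p}$ whenever $T\ge T_0$. When $T<T_0$, \eqref{defG} shows that $W\le C+T_0/(nv)$. In both cases
\[
C_0W(T^{2p-1}+T^{2p-2})\le\frac13WT^{2p}+C\Big(1+\frac1{nv}\Big).
\]
Also, by Young's inequality, $C_0|vR|\,T^{2p-1}\le\frac13WT^{2p}+C|vR|^{2p}$, and $\EE|vR|^{2p}\le C$ by \eqref{Rsmall}. For fixed $N$ and $\omega$ the variable $WT^{2p}$ is bounded, so we may subtract $\frac23\EE[WT^{2p}]$ from both sides of \eqref{key}. Since $W\ge1$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent We first let $N\to\infty$ in \eqref{master}, with $\omega\in D_+$ and $\omega_1,\dots,\omega_q\in D$ fixed. Let $g$ be a rational function whose poles lie in $D$, with $g(t)=O(t^{-2})$ at infinity. For real $t$, Cauchy's formula reads $g(t)=\frac1{2\pi i}\oint g(\omega')r_{\omega'}(t)\,d\omega'$, the integral being taken over small circles around the poles. Hence, by \eqref{defG}, Proposition \ref{local} and dominated convergence,
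\[
\nu_N(g)=\int g(t)\rho(E+\eta t)\,dt+\frac1{2\pi i\,n}\oint g(\omega')G(\omega')\,d\omega'\longrightarrow\rho(E)\int g(t)\,dt
\]
in every $L^p$. We apply this to $r_\omega^2$, to $r_\omega r_{\omega_j}^2$ and to $|r_{\omega_j}|^2=r_{\omega_j}r_{\bar\omega_j}$. With \eqref{Gamma}, \eqref{Rsmall} and Proposition \ref{local}, it shows that in every $L^p$
\[
\nu_N(r_\omega^2)\to0,\qquad \Gamma_j\to\rho(E)\int r_\omega r_{\omega_j}^2\,dt,\qquad R\to0,\qquad \frac{G(\omega)^2}n\to0 .
\]
Since $A\to i\pi\rho(E)$ and all the products of $G$ are bounded in every $L^p$, equation \eqref{master} becomes
\begin{equation}\label{wick}
\EE\big[G(\omega)\,\Pi\big]-\sum_{j=1}^qK(\omega,\omega_j)\,\EE[\Pi_j]\longrightarrow0,
\end{equation}
with $K(\omega,\omega')=\frac i{\beta\pi}\int r_\omega r_{\omega'}^2\,dt$. By residues, $K(\omega,\omega')$ is $0$ if $\Im\omega'>0$ and $-2/(\beta(\omega-\omega')^2)$ if $\Im\omega'<0$. In both cases
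\begin{equation}\label{K}
K(\omega,\omega')=\frac1{2\beta\pi^2}\Big(\int r_\omega(t)r_{\omega'}(t)\,dt\Big)^2 .
\end{equation}
We take \eqref{K} as the definition of $K$ on $D\times D$. By complex conjugation, \eqref{wick} then holds for all $\omega\in D$. Note also that
\begin{equation}\label{CS}
\Big(\int|r_\omega r_{\omega'}|\,dt\Big)^2\le\frac{\pi^2}{|\Im\omega|\,|\Im\omega'|}.
\end{equation}

\noindent It remains to integrate \eqref{wick}. Let $\psi$ be smooth, compactly supported and equal to $1$ near $0$, and set
\[
\theta(x+iy)=\frac1{2\pi}(\partial_x+i\partial_y)\Big[\big(f(x)+iyf'(x)\big)\psi(y)\Big].
\]
This function has compact support, which we may assume to lie in $\{|\omega|<B\}$, and $|\theta(\omega)|\le C|\Im\omega|$. The Cauchy--Pompeiu formula gives $f(t)=\int_D\theta(\omega)r_\omega(t)\,d^2\omega$ for real $t$, where $d^2\omega$ is the Lebesgue measure. Therefore
\[
Y_N=\int_D\theta(\omega)G(\omega)\,d^2\omega,\qquad \frac{f(x)-f(y)}{x-y}=-\int_D\theta(\omega)r_\omega(x)r_\omega(y)\,d^2\omega .
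\]
Square the second identity and integrate it in $x$ and $y$. Fubini's theorem applies by \eqref{CS}, and \eqref{K} gives
\[
\sigma_f^2=\iint_{D^2}\theta(\omega)\theta(\omega')K(\omega,\omega')\,d^2\omega\,d^2\omega' .
\]
By H\"older's inequality, Proposition \ref{local} and \eqref{CS}, the left side of \eqref{wick} is bounded on $D^{q+1}$ by $C|\Im\omega|^{-3/2}\prod_j|\Im\omega_j|^{-3/2}$. This bound is integrable against $|\theta(\omega)|\prod_j|\theta(\omega_j)|$. So we may integrate \eqref{wick} against $\theta(\omega)\prod_j\theta(\omega_j)$ and use dominated convergence, which yields
\[
\EE[Y_N]\to0,\qquad \EE\big[Y_N^{q+1}\big]-q\,\sigma_f^2\,\EE\big[Y_N^{q-1}\big]\to0\quad(q\ge1).
\]
The moments of $\mathcal N(0,\sigma_f^2)$ are determined by the same recursion, and the theorem follows by induction on $q$. \qed

\begin{rem}
The argument is specific to the bulk, since it uses $\rho(E)>0$, and it does not give the Gaussian tails of \cite{BMP}. The condition $\eta(\log N)^2\to0$ serves only in \eqref{Rsmall}. For larger mesoscopic scales and for supports with several cuts, with smoother test functions, see \cite{P}.
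\end{rem}

\begin{thebibliography}{99}

\bibitem{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet. Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.} 338 (2015).

\bibitem{BLS} F.~Bekerman, T.~Lebl\'e and S.~Serfaty. CLT for fluctuations of $\beta$-ensembles with general potential. \emph{Electron. J. Probab.} 23 (2018), no.~115.

\bibitem{BL} F.~Bekerman and A.~Lodhia. Mesoscopic central limit theorem for general $\beta$-ensembles. arXiv:1605.05206, version of May 2016.

\bibitem{BG} G.~Borot and A.~Guionnet. Asymptotic expansion of $\beta$ matrix models in the one-cut regime. \emph{Comm. Math. Phys.} 317 (2013).

\bibitem{BEY} P.~Bourgade, L.~Erd\H{o}s and H.-T.~Yau. Edge universality of beta ensembles. \emph{Comm. Math. Phys.} 332 (2014).

\bibitem{BEYY} P.~Bourgade, L.~Erd\H{o}s, H.-T.~Yau and J.~Yin. Fixed energy universality for generalized Wigner matrices. \emph{Comm. Pure Appl. Math.} 69 (2016).

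\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.

\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390 (2022).

\bibitem{BSZ} P.~Bourgade, M.~Sodin and O.~Zeitouni. The Paley--Wiener excess and a local law for the $\mathrm{Sine}_\beta$ process. arXiv:2611.12602.

\bibitem{DLP} C.~Dworaczek Guera, G.~Lambert and L.~Peilen. Mesoscopic transition for $\beta$-ensembles at intermediary temperature. arXiv:2609.25301.

\bibitem{HK} Y.~He and A.~Knowles. Mesoscopic eigenvalue statistics of Wigner matrices. \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{J} K.~Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91 (1998).

\bibitem{L} G.~Lambert. Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications. arXiv:1902.06611.

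\bibitem{LS} J.~O.~Lee and K.~Schnelli. Local law and Tracy--Widom limit for sparse random matrices. \emph{Probab. Theory Related Fields} 171 (2018).

\bibitem{MMS} M.~Ma\"ida and \'E.~Maurel-Segala. Free transport-entropy inequalities for non-convex potentials and application to concentration for random matrices. \emph{Probab. Theory Related Fields} 159 (2014).

\bibitem{P} L.~Peilen. Local laws and a mesoscopic CLT for $\beta$-ensembles. arXiv:2208.14940.

\bibitem{ST} E.~B.~Saff and V.~Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.

\bibitem{Sh} M.~Shcherbina. Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime. \emph{J. Stat. Phys.} 151 (2013).

\end{thebibliography}

\end{document}
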